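\documentclass[10pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}

\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title{Lattice cubes and multiplicities of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{multiplicity, local ring, graded sequence, covolume, lattice point}
\subjclass[2020]{Primary: 13H15, 11H06; Secondary: 52A40}

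\begin{abstract}
We give a short, self-contained proof of the theorem of Kaveh and Khovanskii
that the multiplicity of an $\m$-primary graded sequence of subspaces, in an
$n$-dimensional local domain with a good valuation, exists as a limit and is
$n!$ times the covolume of a convex region. The asymptotic theory of semigroups
behind the original proof is replaced by the fact that the sum of $m$ copies of
$\{0,1\}^n$ is $\{0,\ldots,m\}^n$. We also recover the Brunn-Minkowski
inequality for multiplicities.
\end{abstract}

\maketitle

\section*{Introduction}
The aim of this note is to prove the main theorem of \cite{KKh-local} directly
from the definitions.

Let $(R,\m)$ be a Noetherian local domain of dimension $n\geq 1$ over a field
$\kk=R/\m$. Consider $\kk$-subspaces $\fa_1,\fa_2,\ldots$ of $R$ such that
$\fa_k\fa_m\subset\fa_{k+m}$ and $\fa_1$ contains a power of $\m$. The basic
example is the sequence of powers of an $\m$-primary ideal. Suppose that $R$
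carries a {\it good valuation} $v$ with values in $\Z^n$
(Definition \ref{def-good}). The values of $v$ span a closed convex cone $\C$,
and the closure of the set of points $v(f)/k$, $0\neq f\in\fa_k$, is a convex
region $\Gamma(\fa_\bullet)\subset\C$. Kaveh and Khovanskii
\cite[Theorem 7.12]{KKh-local} proved that the following limit exists and that
\begin{equation}\label{equ-intro}
\lim_{k\to\infty}\frac{\dim_\kk(R/\fa_k)}{k^n}
=\vol(\C\setminus\Gamma(\fa_\bullet)).
\end{equation}
We prove this under the same hypotheses (Theorem \ref{th-main}). In particular
the $\fa_k$ need not be ideals or form a decreasing sequence, and the cone $\C$
need not be polyhedral.

The dimension in \eqref{equ-intro} is the number of values that $v$ takes on
$R$ but not on $\fa_k$, so the problem is to count lattice points. In
\cite{KKh-local} this is done with the counting theorem for graded semigroups,
which goes back to Okounkov \cite{Okounkov} (see \cite[Proposition 2.1]{LM} and
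\cite[Corollary 1.16]{KKh-Annals}). Written out in full, that route has four
steps:
\begin{itemize}
\item[(a)] Khovanskii's conductor theorem: a finitely generated semigroup which
generates the lattice contains all the lattice points in a translate of its
cone (\cite{Khovanskii}, \cite[Theorem 1.4]{KKh-Annals}).
\item[(b)] Exhaustion of an arbitrary semigroup by finitely generated ones, and
comparison of their cones \cite[Theorem 1.6]{KKh-Annals}.
\item[(c)] Passage from numbers of lattice points to volumes.
\item[(d)] Construction of two truncated semigroups in $\Z^{n+1}$, verification
that they generate the lattice, and identification of their Newton-Okounkov
bodies \cite[Theorem 4.10]{KKh-local}.
\end{itemize}

Let us describe what takes the place of (a), (b) and (d). Write $\I_k$ for the
set of values of $v$ on $\fa_k$. The set $\I_1$ contains the vertices of a unit
lattice cube $Q$, and so $\I_m$ contains {\it every} lattice point of $mQ$, for
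every $m$. An interior point $x$ of $\Gamma(\fa_\bullet)$ lies on a segment
joining an interior point of $Q$ to a {\it single} point $a/p$ with $a\in\I_p$.
Hence a lattice point near $kx$ is a multiple of $a$ plus a lattice point of a
dilate of $Q$, and it lies in $\I_k$ (Proposition \ref{prop-key}). Step (c) is
then one application of dominated convergence. No finitely generated
subsemigroups, approximating polytopes or uniform estimates are needed. The
counting theorem itself comes out as a by-product (Remark \ref{rem-global}).

Several other works treat the limit in \eqref{equ-intro} for sequences of
ideals. For regular local rings containing a field, Musta\c{t}\u{a}
\cite{Mustata} computed the upper limit by degenerating to monomial ideals and
using asymptotic multiplier ideals. Lazarsfeld and Musta\c{t}\u{a} \cite{LM}
proved that the limit exists for local rings of varieties, and Cutkosky
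\cite{Cutkosky1, Cutkosky2} for a much larger class of rings than is considered
here. These proofs use the counting theorem. Recently Cutkosky \cite{Cutkosky3}
treated $\lim e(\fa_k)/k^n$, where $e$ is the Samuel multiplicity, by
intersection theory and without Newton-Okounkov bodies. The comparison of that
limit with the one in \eqref{equ-intro} is quoted there from the earlier
theory. The scheme (a)--(b) also remains in use in the global setting, see for
instance \cite[Lemma 3.5]{Ito}.

The contribution of this note is the proof of Proposition \ref{prop-key}, which
we have not seen elsewhere, and the resulting direct route to
\eqref{equ-intro}. The other ingredients are known. The statement of
Proposition \ref{prop-key} can be deduced from
\cite[Theorem 1.6]{KKh-Annals}; see also \cite[Section 2]{WN} and
\cite{Boucksom} for statements of this kind and their use in computing volumes.
The division with remainder in its proof is modeled on Fekete's lemma on
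subadditive sequences. We find the cube by writing lattice vectors as
differences of semigroup elements, a device which also occurs in the proof of
(a). A unit simplex in one level of a semigroup is used in \cite[Section 2]{LM}
to check that the semigroup generates the lattice. Proposition
\ref{prop-colength} is the usual leading term argument, as in
\cite[Proposition 7.9]{KKh-local}, and we include its proof.

For completeness we also derive the main application of \eqref{equ-intro} in
\cite{KKh-local}, the extension of the Brunn-Minkowski inequality of Teissier
and Rees-Sharp \cite{Teissier, RS} to graded sequences of subspaces. Instead of
the Alexandrov-Fenchel inequality for covolumes we use radial functions. This
argument comes from Lutwak's dual Brunn-Minkowski theory \cite{Lutwak}. It is
applied to monomial ideals in \cite[Lemma 6.1]{LSZ}, following \cite{LLSZ}.
Another short proof of the inequality for covolumes is in \cite{Fillastre}.

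The note is organized as follows. Section \ref{sec-points} contains the cube
argument. Section \ref{sec-rings} sets up the definitions from
\cite{KKh-local} and expresses codimension as a number of lattice points. In
Section \ref{sec-main} we prove \eqref{equ-intro} and the Brunn-Minkowski
inequality.

\section{Graded sequences of integral points}\label{sec-points}
In this section we determine which lattice points belong to the terms of a
graded sequence of sets, for large values of the index.

\begin{Def}\label{def-graded}
A sequence $\I_\bullet=(\I_1,\I_2,\ldots)$ of subsets of $\Z^n$ is {\it graded}
if $\I_k+\I_m\subset\I_{k+m}$ for all $k,m\geq1$. We put
$$\Gamma(\I_\bullet)=\overline{\{a/p \mid p\geq 1,\ a\in\I_p\}}\subset\R^n.$$
\end{Def}

If $a\in\I_p$ and $b\in\I_q$, then $qa+pb\in\I_{2pq}$, and $(qa+pb)/(2pq)$ is
the midpoint of $a/p$ and $b/q$. Hence the closed set $\Gamma(\I_\bullet)$ is
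convex.

\begin{Ex}\label{ex-constant}
Let $\Sg\subset\Z^n$ be a semigroup containing $0$. The constant sequence
$\I_k=\Sg$ is graded. The closed convex set $\Gamma(\I_\bullet)$ contains
$\Sg$, and each $a/p$ lies on the segment $[0,a]$. So $\Gamma(\I_\bullet)$ is
the closed convex hull of $\Sg$. It is a cone, because the set of points $a/p$
is stable under multiplication by positive rational numbers.
\end{Ex}

By a {\it unit cube} we mean a set of the form $s+\{0,1\}^n$ with $s\in\Z^n$.

\begin{Prop}\label{prop-cube}
A semigroup $\Sg$ which generates the group $\Z^n$ contains a unit cube.
\end{Prop}
\begin{proof}
Write the $i$-th standard basis vector as $u_i-w_i$ with $u_i,w_i\in\Sg$. The
sums $z_1+\cdots+z_n$ with $z_i\in\{w_i,u_i\}$ lie in $\Sg$ and form the set
$(w_1+\cdots+w_n)+\{0,1\}^n$.
\end{proof}

The following is the key step.

\begin{Prop}\label{prop-key}
Let $\I_\bullet$ be a graded sequence such that $\I_1$ contains a unit cube,
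and put $\Gamma=\Gamma(\I_\bullet)$. Suppose that $y_k\in\Z^n$ and that
$y_k/k$ converges to a point $x\notin\partial\Gamma$. Then for all large $k$ we
have $y_k\in\I_k$ if and only if $x\in\Gamma$.
\end{Prop}
\begin{proof}
If $x\notin\Gamma$, then for large $k$ we have $y_k/k\notin\Gamma$ and so
$y_k\notin\I_k$.

Now let $x$ be an interior point of $\Gamma$. Let $s+\{0,1\}^n\subset\I_1$ and
let $Q$ be the open cube $s+(0,1)^n$. Adding $m$ copies of $s+\{0,1\}^n$ gives
\begin{equation}\label{equ-cube}
mQ\cap\Z^n\subset ms+\{0,\ldots,m\}^n\subset\I_m \qquad (m\geq1).
\end{equation}
Fix $\varepsilon\in(0,1)$ so small that the open set
$(x-\varepsilon Q)/(1-\varepsilon)$ lies in $\Gamma$. By the definition of
$\Gamma$, this open set contains a point $a/p$ with $a\in\I_p$. That is,
$$x=(1-\varepsilon)\,a/p+\varepsilon u \quad\text{for some } u\in Q.$$
Put $q_k=\lfloor(1-\varepsilon)k/p\rfloor$ and $m_k=k-pq_k$. Then
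$q_k/k\to(1-\varepsilon)/p$ and $m_k/k\to\varepsilon$, and therefore
$$\frac{y_k-q_ka}{m_k}\longrightarrow u\in Q.$$
For large $k$ the integers $q_k$, $m_k$ are positive and, as $Q$ is open,
\eqref{equ-cube} gives $y_k-q_ka\in\I_{m_k}$. Since $q_ka\in\I_{pq_k}$, we get
$y_k\in\I_{pq_k+m_k}=\I_k$.
\end{proof}

\section{Valuations and subspaces in local rings}\label{sec-rings}
From now on $(R,\m)$ is a Noetherian local domain of dimension $n\geq1$,
containing a field $\kk$ which maps isomorphically onto $R/\m$. The product
$\fa\fb$ of two $\kk$-subspaces of $R$ is the span of the products of their
elements. The definitions in this section are those of \cite{KKh-local}.

\begin{Def}\label{def-subspaces}
An {\it $\m$-primary graded sequence of subspaces} is a sequence
$\fa_\bullet=(\fa_1,\fa_2,\ldots)$ of $\kk$-subspaces of $R$ with
$\fa_k\fa_m\subset\fa_{k+m}$ for all $k,m\geq1$ and $\m^c\subset\fa_1$ for some
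$c\geq1$. Its {\it multiplicity} is
$$e(\fa_\bullet)=n!\,\lim_{k\to\infty}\frac{\dim_\kk(R/\fa_k)}{k^n},$$
provided that the limit exists.
\end{Def}

Fix a total order on $\Z^n$ compatible with addition. A {\it valuation} is a
map $v:R\setminus\{0\}\to\Z^n$ which vanishes on $\kk\setminus\{0\}$ and
satisfies $v(fg)=v(f)+v(g)$ and, when $f+g\neq0$,
$v(f+g)\geq\min(v(f),v(g))$. It follows that a sum of elements with distinct
values is nonzero and has the least of these values. For $A\subset R$ we write
$v(A)$ for $\{v(f)\mid 0\neq f\in A\}$. Put $\Sg=v(R)$ and let $\C$ be its
closed convex hull, which is a cone by Example \ref{ex-constant}.

\begin{Def}\label{def-good}
The valuation $v$ is {\it good} if:
\begin{itemize}
\item[(i)] (One-dimensional leaves) Whenever $v(f)=v(g)$, there is
$\lambda\in\kk$ such that $f-\lambda g=0$ or $v(f-\lambda g)>v(f)$.
\item[(ii)] The semigroup $\Sg$ generates the group $\Z^n$.
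\item[(iii)] There are a linear function $\ell$ on $\R^n$, positive on
$\C\setminus\{0\}$, and a number $r_0>0$ such that, for every integer $k\geq1$,
the inequality $\ell(v(f))\geq kr_0$ implies $f\in\m^k$.
\end{itemize}
\end{Def}

\begin{Ex}
On $\kk[[x_1,\ldots,x_n]]$, the lowest exponent of a series in the degree
lexicographic order is a good valuation. Here $\C=\R^n_{\geq0}$, $\ell$ is the
sum of the coordinates and $r_0=1$.
\end{Ex}

As in \cite[Section 7]{KKh-local}, we assume for the rest of the note that a
good valuation $v$ on $R$ is given.

\begin{Prop}\label{prop-colength}
Let $\fa\subset R$ be a subspace such that $v(R\setminus\fa)$ is finite. Then
$$\dim_\kk(R/\fa)=\#(\Sg\setminus v(\fa)).$$
\end{Prop}
\begin{proof}
For each $s\in\Sg\setminus v(\fa)$ choose $b_s\in R$ with value $s$. A
nontrivial linear combination of the $b_s$ has its value in
$\Sg\setminus v(\fa)$, so the $b_s$ are linearly independent modulo $\fa$. Let
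$W$ be the span of $\fa$ and the $b_s$, so that $v(W)=\Sg$. If $W\neq R$, the
finiteness assumption lets us choose $f\in R\setminus W$ with the largest
value. Take $g\in W$ with $v(g)=v(f)$. By (i), some $f-\lambda g$ has a larger
value, and it is not in $W$. This contradiction shows that $W=R$.
\end{proof}

\begin{Def}\label{def-region}
For an $\m$-primary graded sequence of subspaces $\fa_\bullet$, the sets
$\I_k=v(\fa_k)\subset\Sg$ form a graded sequence. The {\it convex region} of
$\fa_\bullet$ is $\Gamma(\fa_\bullet)=\Gamma(\I_\bullet)\subset\C$. Its
{\it covolume} is
$\covol(\Gamma(\fa_\bullet))=\vol(\C\setminus\Gamma(\fa_\bullet))$, where
$\vol$ is Lebesgue measure.
\end{Def}

\section{Main results}\label{sec-main}
We will use the standard fact that the boundary of a convex set in $\R^n$ has
measure zero. For $x\in\R^n$, let $\lfloor x\rfloor\in\Z^n$ be the point
obtained by rounding each coordinate down.

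\begin{Th}[Kaveh-Khovanskii]\label{th-main}
Let $\fa_\bullet$ be an $\m$-primary graded sequence of subspaces in $R$ and
put $\Gamma=\Gamma(\fa_\bullet)$. Then the limit defining $e(\fa_\bullet)$
exists and
$$e(\fa_\bullet)=n!\,\covol(\Gamma).$$
Moreover $\Gamma$ is a cobounded $\C$-convex region, that is,
$\C\setminus\Gamma$ is bounded and $\Gamma+\C\subset\Gamma$.
\end{Th}
\begin{proof}
Let $\I_k=v(\fa_k)$ and $\m^c\subset\fa_1$. The set
$B=\{x\in\C\mid\ell(x)\leq cr_0\}$ is compact, since $\ell$ is positive on the
closed cone $\C$ away from $0$. As $\m^{ck}\subset\fa_k$, condition (iii) gives
\begin{equation}\label{equ-bound}
\Sg\setminus\I_k\subset v(R\setminus\fa_k)\subset kB\cap\Z^n.
\end{equation}
In particular Proposition \ref{prop-colength} applies to $\fa_k$. The set
$$E_k=\{x\in\R^n\mid\lfloor kx\rfloor\in\Sg\setminus\I_k\}$$
is a disjoint union of half-open cubes of side $1/k$, one for each point of
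$\Sg\setminus\I_k$. Thus
$$\vol(E_k)=\frac{\dim_\kk(R/\fa_k)}{k^n}
\qquad\text{and}\qquad E_k\subset B+[0,1]^n.$$

By (ii) and Proposition \ref{prop-cube}, $\Sg$ contains a unit cube. So does
$\I_1$: for $0\neq h\in\m^c$ we have $hR\subset\fa_1$ and hence
$v(h)+\Sg\subset\I_1$. Let $x$ be outside the null set
$\partial\C\cup\partial\Gamma$. Apply Proposition \ref{prop-key}, with
$y_k=\lfloor kx\rfloor$, to the constant sequence $\Sg$ and to $\I_\bullet$. We
find that, for large $k$, $x\in E_k$ if and only if $x\in\C\setminus\Gamma$. By
dominated convergence $\vol(E_k)\to\vol(\C\setminus\Gamma)$, which is the
required formula.

It remains to check the last sentence of the theorem. By Example
\ref{ex-constant}, a point of $\C\setminus B$ is a limit of points
$a/p\notin B$ with $a\in\Sg$, and for these $a\in\I_p$ by \eqref{equ-bound}.
Hence $\C\setminus\Gamma\subset B$. If now $x\in\Gamma$ and $0\neq y\in\C$,
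then $ry\in\Gamma$ for large $r$, so $(1-1/r)x+y\in\Gamma$ by convexity.
Letting $r\to\infty$ gives $x+y\in\Gamma$.
\end{proof}

If $\fa_\bullet$ and $\fb_\bullet$ are $\m$-primary graded sequences of
subspaces, then so is their product
$\fa_\bullet\fb_\bullet=(\fa_k\fb_k)_{k\geq1}$. We now recover
\cite[Corollary 7.14]{KKh-local}.

\begin{Cor}[Brunn-Minkowski for multiplicities]\label{cor-BM}
For any two $\m$-primary graded sequences of subspaces in $R$,
$$e(\fa_\bullet\fb_\bullet)^{1/n}\leq
e(\fa_\bullet)^{1/n}+e(\fb_\bullet)^{1/n}.$$
\end{Cor}
\begin{proof}
Let $\Omega$ be the set of unit vectors in $\C$. For $\theta\in\Omega$ put
$\rho_{\fa}(\theta)=\min\{r\geq0\mid r\theta\in\Gamma(\fa_\bullet)\}$. By
Theorem \ref{th-main} this function is bounded, and for $r\geq0$ we have
$r\theta\in\Gamma(\fa_\bullet)$ exactly when $\rho_{\fa}(\theta)\leq r$. In
particular $\rho_{\fa}$ is measurable, and polar coordinates give
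$$e(\fa_\bullet)=(n-1)!\int_\Omega\rho_{\fa}(\theta)^n\,d\theta.$$
For nonzero $f\in\fa_p$ and $g\in\fb_q$ we have $f^qg^p\in\fa_{pq}\fb_{pq}$ and
$v(f^qg^p)/(pq)=v(f)/p+v(g)/q$. Passing to closures,
$\Gamma(\fa_\bullet)+\Gamma(\fb_\bullet)\subset\Gamma(\fa_\bullet\fb_\bullet)$.
Hence $\rho_{\fa\fb}\leq\rho_{\fa}+\rho_{\fb}$, and the claim follows from the
triangle inequality in $L^n(\Omega)$.
\end{proof}

\begin{Rem}\label{rem-global}
The counting theorem for graded semigroups follows in the same way. Let
$T\subset\Z^n\times\Z_{\geq0}$ be a semigroup which generates $\Z^{n+1}$, let
$T_k=\{a\mid(a,k)\in T\}$, and suppose that $\Delta=\Gamma(T_\bullet)$ is
bounded. If $x$ is an interior point of $\Delta$, then $(x,1)$ is an interior
point of the cone of $T$. Propositions \ref{prop-cube} and \ref{prop-key},
applied to the constant sequence $T\cup\{0\}$ in $\Z^{n+1}$ and to
$y_k=(\lfloor kx\rfloor,k)$, show that $\lfloor kx\rfloor\in T_k$ for large
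$k$. If $x\notin\Delta$, then $\lfloor kx\rfloor\notin T_k$ for large $k$.
Dominated convergence gives $\#T_k/k^n\to\vol(\Delta)$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{Boucksom}
S. Boucksom, {\it Corps d'Okounkov (d'apr\`es Okounkov,
Lazarsfeld-Musta\c{t}\u{a} et Kaveh-Khovanskii)}, S\'eminaire Bourbaki, exp.
1059, Ast\'erisque 361 (2014), 1--41.

\bibitem{Cutkosky1}
S. D. Cutkosky, {\it Multiplicities associated to graded families of ideals},
Algebra Number Theory 7 (2013), 2059--2083.

\bibitem{Cutkosky2}
S. D. Cutkosky, {\it Asymptotic multiplicities of graded families of ideals and
linear series}, Adv. Math. 264 (2014), 55--113.

\bibitem{Cutkosky3}
S. D. Cutkosky, {\it Multiplicities of graded families of ideals on Noetherian
local rings}, arXiv:2603.06844.

\bibitem{Fillastre}
F. Fillastre, {\it A short elementary proof of reversed Brunn-Minkowski
inequality for coconvex bodies}, arXiv:1711.04272.

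\bibitem{Ito}
A. Ito, {\it Nagata's conjecture and multipoint Seshadri constants via
Newton-Okounkov bodies}, arXiv:2612.12634.

\bibitem{KKh-Annals}
K. Kaveh and A. G. Khovanskii, {\it Newton-Okounkov bodies, semigroups of
integral points, graded algebras and intersection theory}, Ann. of Math. 176
(2012), 925--978.

\bibitem{KKh-local}
K. Kaveh and A. G. Khovanskii, {\it Convex bodies and multiplicities of
ideals}, Proc. Steklov Inst. Math. 286 (2014), 268--284; arXiv:1302.2676.

\bibitem{Khovanskii}
A. G. Khovanskii, {\it Newton polyhedron, Hilbert polynomial, and sums of
finite sets}, Funct. Anal. Appl. 26 (1992), 276--281.

\bibitem{LM}
R. Lazarsfeld and M. Musta\c{t}\u{a}, {\it Convex bodies associated to linear
series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 783--835.

\bibitem{LLSZ}
J. Li, C. Luo, X. Song and Y. Zeng, {\it Linear bounds and sharp exponential
growth for commuting matrix algebra}, arXiv:2611.08135.

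\bibitem{LSZ}
C. Luo, X. Song and Y. Zeng, {\it Linear bound for commuting matrix algebra
II}, arXiv:2611.11550.

\bibitem{Lutwak}
E. Lutwak, {\it Dual mixed volumes}, Pacific J. Math. 58 (1975), 531--538.

\bibitem{Mustata}
M. Musta\c{t}\u{a}, {\it On multiplicities of graded sequences of ideals},
J. Algebra 256 (2002), 229--249.

\bibitem{Okounkov}
A. Okounkov, {\it Why would multiplicities be log-concave?}, The orbit method
in geometry and physics, Progr. Math. 213, Birkh\"auser, 2003, 329--347.

\bibitem{RS}
D. Rees and R. Y. Sharp, {\it On a theorem of B. Teissier on multiplicities of
ideals in local rings}, J. London Math. Soc. (2) 18 (1978), 449--463.

\bibitem{Teissier}
B. Teissier, {\it Sur une in\'egalit\'e \`a la Minkowski pour les
multiplicit\'es}, appendix to a paper by D. Eisenbud and H. Levine, Ann. of
Math. 106 (1977), 38--44.

\bibitem{WN}
D. Witt Nystr\"om, {\it Transforming metrics on a line bundle to the Okounkov
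body}, arXiv:0903.5167.

\end{thebibliography}
\end{document}
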